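\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand\fX{\mathfrak{X}}
\newcommand\fM{\mathfrak{M}}
\newcommand\sO{\mathscr{O}}
\newcommand\sF{\mathscr{F}}
\newcommand\bA{\mathbb{A}}
\newcommand\bG{\mathbb{G}}
\newcommand\bP{\mathbb{P}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\rH{\mathrm{H}}
\newcommand\sh{\mathrm{sh}}
\newcommand\by{\times}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}

\begin{document}

\begin{abstract}
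We extend the Keel--Mori theorem to Artin $n$-stacks. An Artin $n$-stack strongly of finite type over a Noetherian ring has a coarse moduli space whenever its inertia stack is universally closed over it. No condition is placed on the higher homotopy groups, and the fundamental group need not be representable. We also give an affirmative answer, over any ring, to To\"en's question on coarse moduli for $n$-stacks with finite fundamental groups. Applications include finiteness of coherent cohomology for proper $n$-stacks, and moduli spaces of simple complexes with arbitrary negative $\Ext$ groups.
\end{abstract}

\title{Coarse moduli spaces for higher Artin stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Moduli problems for complexes, gerbes and categories give rise to higher stacks, because their objects have automorphisms of automorphisms. As with ordinary stacks, one would like to know when the equivalence classes of objects form an algebraic space. A \emph{coarse moduli space} for an Artin $n$-stack $\fX$ is a morphism $\fX\to M$ to an algebraic space which is initial among such morphisms, and for which $\pi_0\fX(\kappa)\to M(\kappa)$ is bijective for all algebraically closed fields $\kappa$.

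For $n=1$, the theorem of Keel and Mori \cite{KM}, as extended in \cite{Con} and \cite{Ryd}, provides a coarse moduli space whenever the inertia stack
\[
I\fX:=\fX\by_{\fX\by\fX}\fX
\]
is finite over $\fX$. There is a version for derived enhancements of $1$-stacks in \cite{AHPS}. In \cite[\S 3.4]{Tsurvey}, To\"en asks whether an Artin $n$-stack, strongly of finite presentation, has a coarse moduli space if its sheaves $\pi_1(\fX,s)$ are represented by finite group schemes.

We show that it does (Corollary \ref{toenq}). The reason is that representability of $\pi_1$ forces the double loop stack to be flat, so that the $1$-truncation of $\fX$ is algebraic. This also shows that the hypothesis is very restrictive. As soon as $\pi_2$ of a $2$-stack fails to be flat, its $1$-truncation is no longer an Artin stack, and there is nothing to which the classical theorem can be applied.

Our main result is Theorem \ref{main}, which has a purely topological hypothesis: over a Noetherian base, $\fX$ has a coarse moduli space whenever $I\fX\to\fX$ is universally closed. The diagonal $\fX\to\fX\by_M\fX$ is then universally closed as well, and the hypothesis is necessary for a coarse space with this property. The higher homotopy groups are arbitrary. The fundamental group may be wild or non-representable, and its dimension may jump.

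In outline we follow \cite{KM}: cut an atlas down transversely to an orbit, construct invariant functions as norms (an idea going back to \cite[Expos\'e V]{SGA3}), and glue along \'etale maps which preserve stabilisers, as in \cite{Ryd}. The difference lies in the norms. Classically these are taken along a finite flat groupoid. Here the groupoid is itself a higher stack, and does not have a flat algebraic quotient in general. We therefore take norms along finite flat multisections of the groupoid. These are not closed under composition, but we prove that a large power of the norm is independent of the multisection. The last step of that proof compares nilpotent and characteristic $0$ information in the manner of \cite{Wit}.

Section \ref{stacksn} contains background on $n$-stacks, their stabilisers and their orbits. Section \ref{normsn} is concerned with norms, the key statement being Proposition \ref{indep}. In Section \ref{coarsesn} we construct local quotients and glue them, and then answer To\"en's question. Section \ref{appsn} deduces finiteness of coherent cohomology for proper $n$-stacks (Corollary \ref{coh}), and ends with examples.

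\tableofcontents

\section{Higher stacks and their orbits}\label{stacksn}

\subsection{Background on Artin $n$-stacks}

Fix a commutative ring $k$. Stacks are sheaves of spaces on affine $k$-schemes for the fppf topology, and all fibre products are homotopy fibre products. An Artin $n$-stack is an $n$-truncated geometric stack in the sense of \cite[\S 2.1]{HAG2}. It is \emph{strongly of finite presentation} if it is locally of finite presentation, and it and all of its iterated diagonals are quasi-compact. Equivalently, it is presented by an Artin hypergroupoid of finitely presented affine schemes (see \cite{Pri}).

From now on, \emph{Artin stack} means an Artin $n$-stack for some $n$, strongly of finite presentation over the base ring in question. Artin stacks are closed under fibre products and extension of scalars, and as functors they preserve filtered colimits of rings. For $n=0$ and $n=1$ they are algebraic spaces and algebraic stacks. An \emph{atlas} is a smooth surjection from an affine scheme.

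\begin{theorem}\label{flatquot}
Let $U\to Y$ be an epimorphism of stacks. If $U$ and $U\by_YU$ are Artin stacks and the projections $U\by_YU\to U$ are flat (resp.\ smooth), then $Y$ is an Artin stack and $U\to Y$ is flat (resp.\ smooth).
\end{theorem}
\begin{proof}
This combines \cite[Theorem 0.1]{Tflat} with the description of geometric stacks as quotients of groupoids in \cite[\S 1.3.4]{HAG2}.
\end{proof}

An Artin stack $Y$ has a topological space of points, which is a quotient of any atlas, and flat morphisms are open. Properties and constructions which are local for the smooth topology, such as the Cohen--Macaulay property and normalisation, are defined on an atlas. We write $\Gamma(Y)$ for the ring of global functions on $Y$.

A morphism $Y\to Y'$ is \emph{universally closed} if $Y\by_{Y'}T\to T$ is closed for all affine schemes $T$ over $Y'$. This property is stable under composition and base change, and can be checked on a flat cover of $Y'$. If $Z\to Y$ is surjective and $Z\to Y'$ is universally closed, then so is $Y\to Y'$.

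\begin{lemma}\label{constant}
Let $C$ be a connected Artin stack, universally closed over an algebraically closed field $\kappa$. Then any $b\in\Gamma(C)$ takes a single value on the points of $C$, and this value lies in $\kappa$.
\end{lemma}
\begin{proof}
The image of $b\colon C\to\bA^1\subset\bP^1$ is closed and connected, and omits $\infty$.
\end{proof}

\subsection{Stabilisers and orbits}

\begin{definition}
Given an Artin stack $\fX$ and a morphism $x\colon T\to\fX$ from an affine scheme, write $\Omega_x:=T\by_{\fX}I\fX$. This is a group stack over $T$. Write $\Omega^2_x$ for its loop stack at the identity, and $B\Omega_x$ for its classifying stack over $T$. The $0$-truncation of $\Omega_x$ is the sheaf $\pi_1(\fX,x)$.
\end{definition}

Representability of homotopy groups over a field is due to To\"en (see \cite[\S 3.4]{Tsurvey}). We need it in the following form.

\begin{lemma}\label{stab}
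Let $K$ be a field and $x\in\fX(K)$. Then $B\Omega_x$ is a smooth Artin stack over $K$. The stack $\Omega_x$ is Cohen--Macaulay, and is smooth if $K$ has characteristic $0$. If $K$ is algebraically closed, the connected components of $\Omega_x$ are geometrically irreducible.
\end{lemma}
\begin{proof}
Everything is flat over $K$, so $B\Omega_x$ is an Artin stack by Theorem \ref{flatquot}. It is smooth because it has the flat cover $\Spec K$. The same holds for $B\Omega^2_x$.

The map $\Omega_x\to\pi_1(\fX,x)$ is a torsor under $B\Omega_x^2$. By Theorem \ref{flatquot}, $\pi_1(\fX,x)$ is thus a quasi-separated group algebraic space of finite type over $K$, hence a group scheme. The map is smooth and a universal homeomorphism, so the remaining assertions follow from their counterparts for group schemes.
\end{proof}

\begin{definition}
Take an affine $k$-scheme $V$ of finite presentation with a morphism $V\to\fX$, and a point $x\in\fX(K)$ over a field. Define the \emph{orbit} of $x$ in $V$ by
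\[
\Orb_x:=B\Omega_x\by_{\fX}V.
\]
\end{definition}

Since $B\Omega_x\to\fX_K$ is a monomorphism, so is $\Orb_x\to V_K$. Hence $\Orb_x$ is a scheme of finite type over $K$, whose formation commutes with field extension. The map
\[
\Spec K\by_{\fX}V\to\Orb_x
\]
is an $\Omega_x$-torsor, so is flat and surjective. We say that a geometric point $v$ of $V$, with image $x$ in $\fX$, is \emph{isolated in its orbit} if it is an isolated point of $\Orb_x$.

\begin{lemma}\label{transversal}
Assume that $k$ is Noetherian. Let $U\to\fX$ be an atlas and $u\in U$ a closed point. Then there is a locally closed affine subscheme $V\subset U$ containing $u$ and flat over $\fX$, such that a geometric point over $u$ is isolated in its orbit in $V$.
\end{lemma}
\begin{proof}
Let $\kappa$ be an algebraic closure of the residue field of $u$, giving points $v\in U(\kappa)$ and $x\in\fX(\kappa)$. By Lemma \ref{stab}, the orbit of $x$ in $U$ is smooth. Let $O$ be its component through $v$, of dimension $d$ say.

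Let $F$ be the fibre of $U\to\Spec k$ through $u$. As $O\to U_\kappa$ is quasi-finite and $U_\kappa\to F$ is integral, the closure $O'$ of the image of $O$ in $F$ is irreducible of dimension $d$. Choose $h_1,\ldots,h_d\in\Gamma(U)$ giving a system of parameters of $\sO_{O',u}$, and let $U'\subset U$ be their zero scheme. Then $v$ is isolated in $O\cap U'_\kappa$.

Thus the $h_i$ form a regular sequence on $O$ at $v$, and hence on an atlas of $\Spec\kappa\by_{\fX}U$ at any point over $v$. Applying the slicing criterion \cite[IV 11.3.8]{EGA} on an atlas of $U\by_{\fX}U$ shows that $U\by_{\fX}U'\to U$ is flat at a point lying over $u\in U'$. Therefore $U'\to\fX$ is flat on an affine neighbourhood $V$ of $u$.
\end{proof}

\section{Norms along multisections}\label{normsn}

Throughout this section, $k$ is Noetherian, $\fX$ is an Artin stack with $I\fX\to\fX$ universally closed, and $V\to\fX$ is a flat morphism from an affine $k$-scheme of finite type. Fix generators $f_1,\ldots,f_m$ of the $k$-algebra $\Gamma(V)$.

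\subsection{Multisections}

\begin{definition}
A \emph{marked base} is a strictly henselian Noetherian local scheme $S$ over $\fX$, together with an isolated rational point $w$ of the orbit in $V$ of its closed point. Given a marked base, set
\[
Y:=S\by_{\fX}V,
\]
which is flat over $S$, and let $g\colon Y\to V_S$ be the projection. Let $G$ be the open and closed substack of the closed fibre $Y_0$ lying over $w$.
\end{definition}

The stack $G$ is a torsor, under the loop stack of the closed point, over a local Artinian scheme. It is therefore universally closed over the residue field. By Lemma \ref{stab} it is Cohen--Macaulay, with geometrically irreducible connected components.

A local morphism $S'\to S$ of strictly henselian Noetherian local schemes makes $S'$ a marked base, and induces a bijection on components of $G$. By a \emph{trait} we mean the spectrum of a complete discrete valuation ring with algebraically closed residue field. Every point of a Noetherian local scheme is the image of the generic point under a local morphism from a trait (\cite[II 7.1.7]{EGA}).

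\begin{lemma}\label{isolated}
Let $Z$ be a finite local $S$-scheme, with an $S$-morphism $Z\to Y$ sending the closed point into $G$. Let $y$ be a geometric point of $Z$, over the geometric point $\tau$ of $S$. Then $g(y)$ is isolated in $\Orb_\tau$. In particular, $g$ is constant on the connected component of $Y_\tau$ containing $y$.
\end{lemma}
\begin{proof}
Local dimension is unchanged by field extension. After base change to a trait in $Z$, we may thus assume that $S$ is a trait, with fraction field $K$, residue field $\kappa$ and uniformiser $\varpi$, and that $y$ is the generic point of a section through $G$. Since $Y_K\to\Orb_K$ is flat, any generisation of $g(y)$ in the orbit lifts to a generisation $y'$ of $y$. It therefore suffices to show that $f(y')$ is algebraic over $K$ for all $f\in\Gamma(Y)$ and all $y'\in Y_K$ whose closure meets $G$.

The normalisation $Y^{\nu}$ of $Y_{\mathrm{red}}$ is finite over $Y$. So $y'$ lifts to a point whose closure meets some connected component $C$ of the preimage of $G$, and $C$ is universally closed over $\kappa$. Delete the rest of the closed fibre from $Y^\nu$, and let $Y'$ be the connected component of the result containing $C$. Then $Y'$ is normal and connected, has closed fibre $C$, and contains the lift of $y'$. Let $U\to Y'$ be an atlas. A non-zero function on $Y'$ vanishes identically on no component of $U$, since the union of such components would descend to an open and closed substack.

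Let $\nu_1,\ldots,\nu_r$ be the valuations given by the components of the closed fibre of $U$. For $0\ne b\in\Gamma(Y')[1/\varpi]$, write
\[
\min_i\nu_i(b)/\nu_i(\varpi)=a/e,\qquad a\in\Z,\ e\in\Z_{>0}.
\]
By normality, $b^e/\varpi^a$ lies in $\Gamma(Y')$, and it does not vanish identically on $C$. By Lemma \ref{constant}, it is a unit for $\nu_1$ with residue in $\kappa$.

Let $L$ be the function field of the component of $U$ carrying $\nu_1$. Applying the last paragraph to numerators and denominators, we see that every $\nu_1$-unit of $K(f)\subset L$ has a power whose residue lies in $\kappa$. Hence the restriction of $\nu_1$ to $K(f)$ has residue field $\kappa$. Elements with algebraically independent residues are algebraically independent, so the dimension formula gives
\[
\operatorname{trdeg}(L/K)=\operatorname{trdeg}(\kappa(\nu_1)/\kappa)\le\operatorname{trdeg}(L/K(f)).
\]
Thus $f$ is algebraic over $K$ on $Y'$, as required.
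\end{proof}

\begin{definition}
Let $C$ be a component of $G$. Take a smooth morphism $U\to Y$ with $U$ affine, a closed point $u\in U_0$ over $C$, and a sequence $h=(h_1,\ldots,h_d)$ in $\sO_{U,u}$ lifting a system of parameters of $\sO_{U_0,u}$. We call
\[
Z:=\Spec\sO_{U,u}/(h)\to Y
\]
a \emph{multisection through $C$}.
\end{definition}

Since $C$ is Cohen--Macaulay, $h$ is a regular sequence and $Z$ is flat over $S$. Since $S$ is henselian, $Z$ is finite over $S$; write $\deg Z$ for its degree. Flatness of $Z$ ensures that $h$ remains regular along $Z$ after any base change. Multisections pull back to multisections along local morphisms of marked bases.

\begin{lemma}\label{degrees}
Let $C$ be a component of $G$, let $\tau$ be a geometric point of $S$, and let $H\subset Y_\tau$ be open and closed. Then the ratio
\[
\deg(Z_\tau\by_{Y_\tau}H)/\deg Z
\]
is the same for all multisections $Z$ through $C$. It is positive if there is a section $S\to Y$ sending the closed point into $C$ and $\tau$ into $H$.
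\end{lemma}
\begin{proof}
The substack $H$ is defined over a finite extension of the residue field at $\tau$. We may therefore assume that $S$ is a trait, with uniformiser $\varpi$, and that $H$ is open and closed in the generic fibre.

For a smooth morphism $U\to Y$, let $\bar H_U\subset U$ be the schematic closure of the preimage of $H$. For a generic point $\xi$ of $U_0$ over $C$, set
\[
\mu(H):=\operatorname{length}\bigl(\sO_{\bar H_U,\xi}/\varpi\bigr).
\]
This number is unchanged if we pass to a scheme smooth over $U$ and a generic point of its closed fibre over $\xi$. As $C$ is irreducible, any two pairs $(U,\xi)$ are dominated by a third in this way. Hence $\mu(H)$ depends only on $H$ and $C$.

Now let $Z$ be defined by $(U,u,h)$, and set $P:=\sO_{\bar H_U,u}$. This has no $\varpi$-torsion, and $P[1/\varpi]$ is a direct factor of $\sO_{U,u}[1/\varpi]$. The Koszul homology groups $\rH_i(h;P)$ are finite $\Gamma(S)$-modules. They are torsion for $i>0$, while $\rH_0$ has rank $\deg(Z_\tau\by_{Y_\tau}H)$. Reducing modulo $\varpi$, and applying Serre's formula and additivity of multiplicities (\cite[Chapters IV and V]{Ser}), we obtain
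\[
\deg(Z_\tau\by_{Y_\tau}H)=\sum_i(-1)^i\operatorname{length}\rH_i(h;P/\varpi)=\mu(H)\cdot e\bigl(h;(\sO_{U_0,u})_{\mathrm{red}}\bigr).
\]
Here we have used that $\sO_{U_0,u}$ is equidimensional. The same formula holds for the whole generic fibre in place of $H$, so the ratio is $\mu(H)/\mu(Y_\tau)$.

A section as in the statement lifts to an atlas $U$, and $P\neq0$ at its closed point $u$. The support of $P$ is a union of components of the Cohen--Macaulay scheme $\Spec\sO_{U,u}$. Therefore $P/\varpi$ has the same dimension as $\sO_{U_0,u}$, and $\mu(H)>0$.
\end{proof}

\subsection{The orbit polynomial}

\begin{definition}
For a finite locally free scheme $Z$ over an affine scheme $T$, equipped with a map to $V$, define
\[
\Phi_Z:=\Nm_{Z/T}\Bigl(z-\sum_i\lambda_if_i\Bigr)\in\Gamma(T)[\lambda_1,\ldots,\lambda_m,z].
\]
\end{definition}

This polynomial is monic in $z$, and its formation commutes with base change. At a geometric point $\tau$ it is a product of linear forms, which determine the image of $Z_\tau$ in $V_\tau$.

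\begin{proposition}\label{indep}
Let $S$ be a marked base, and let $Z,Z'$ be multisections through the same component of $G$. Then for all sufficiently divisible positive integers $D$,
\[
\Phi_Z^{D/\deg Z}=\Phi_{Z'}^{D/\deg Z'}.
\]
\end{proposition}
\begin{proof}
Set $\Psi:=\Phi_Z^{\deg Z'}$ and $\Psi':=\Phi_{Z'}^{\deg Z}$, and let $J\subset\Gamma(S)$ be the ideal generated by the coefficients of $\Psi-\Psi'$.

We first show that $J$ is nilpotent. Take a geometric point $\tau$ of $S$. By Lemma \ref{isolated}, $g$ has a constant value $c_H$ on each connected component $H$ of $Y_\tau$ which meets $Z$ or $Z'$. Thus
\[
\Phi_{Z_\tau}=\prod_H\Bigl(z-\sum_i\lambda_if_i(c_H)\Bigr)^{\deg(Z_\tau\by_{Y_\tau}H)},
\]
and similarly for $Z'$. Lemma \ref{degrees} then shows that $\Psi=\Psi'$ at $\tau$.

We next show that $J\otimes\Q=0$. By Krull's intersection theorem and faithful flatness, it suffices to prove that $\Psi=\Psi'$ over every local Artinian $\Gamma(S)$-algebra $\Lambda$ whose residue field $L$ is algebraically closed of characteristic $0$.

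Let $H$ be a connected component of $Y_\Lambda$ meeting $Z$ or $Z'$. By Lemma \ref{isolated}, $H_L$ lies over a local Artinian component $O$ of the orbit. The loop stack at the $L$-point is smooth by Lemma \ref{stab}, so torsors under it over $O$ are trivial. Thus $H_L\cong O\by_L\Omega'$, where $\Omega'$ is smooth, connected and universally closed over $L$. Lemma \ref{constant} gives $\Gamma(H_L)=\Gamma(O)$.

The finite monomorphism $O\to V_L$ is a closed immersion, so all functions on $H_L$ come from $V_L$, and hence lift to $H$. Lifting a basis of $\Gamma(O)$ gives a map $\Lambda^r\to\Gamma(H)$. Since $H$ is flat over $\Lambda$, this map is injective, and d\'evissage bounds the length of $\Gamma(H)$ by that of $\Lambda^r$. The map is thus an isomorphism. Therefore $E_H:=\Spec\Gamma(H)$ is finite and flat over $\Lambda$, with closed fibre $O$. By the fibrewise criterion, $H\to E_H$ is flat, and it is smooth because its closed fibre is $\Omega'$.

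Let $Z$ be defined by $(U,u,h)$, and consider a connected component of $Z_\Lambda$ mapping to $H$. At its closed point, $h$ is a system of parameters of $U_L$, so is a regular sequence on the smooth closed fibre of $U_\Lambda\by_{Y_\Lambda}H\to E_H$. This component is therefore flat over $E_H$. The functions $f_i$ come from $E_H$, so transitivity of norms gives
\[
\Phi_{Z_\Lambda}=\prod_H\Phi_{E_H}^{\deg(Z_L\by_{Y_L}H_L)/\deg E_H}.
\]
The same holds for $Z'$, and Lemma \ref{degrees} gives $\Psi=\Psi'$ over $\Lambda$.

As $J$ is finitely generated, we now have $J^r=0$ and $aJ=0$ for some $r,a>0$. If $b=a\cdot r!$, then $a$ divides $\binom{b}{i}$ for $0<i<r$. The binomial theorem gives $\Psi^b=(\Psi')^b$, which completes the proof.
\end{proof}

\begin{definition}\label{orbpoly}
Given a marked base, choose a multisection $Z_C$ through each component $C$ of $G$. For a positive integer $D$ divisible by all their degrees, define the \emph{orbit polynomial}
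\[
\Phi_D:=\prod_C\Phi_{Z_C}^{D/\deg Z_C}.
\]
\end{definition}

By Proposition \ref{indep}, any two systems of multisections give the same polynomial $\Phi_D$ once $D$ is sufficiently divisible.

\begin{lemma}\label{root}
If $\sigma\colon S\to Y$ is a section sending the closed point into $G$, then $z-\sum_i\lambda_i\sigma^*f_i$ divides $\Phi_D$ at every geometric point of $S$.
\end{lemma}
\begin{proof}
Let $\sigma$ pass through the component $C$, and let $H$ be the connected component of $Y_\tau$ containing $\sigma(\tau)$. Then $Z_C$ meets $H$ by Lemma \ref{degrees}, and $g$ is constant on $H$ by Lemma \ref{isolated}.
\end{proof}

\section{Coarse moduli spaces}\label{coarsesn}

\subsection{Local quotients}

\begin{definition}
A \emph{chart} for an Artin stack $\fX$ consists of affine $k$-schemes $V,N$ of finite presentation, a flat morphism $V\to\fX$ and a finite morphism $V\to N$, such that the closed substack
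\[
R:=V\by_{\fX\by N}V\subset V\by_{\fX}V
\]
is open, and $R\to V\by_NV$ is surjective and universally closed.
\end{definition}

\begin{proposition}\label{charts}
If $k$ is Noetherian and $I\fX\to\fX$ is universally closed, then $\fX$ has a chart with $V\to\fX$ surjective.
\end{proposition}
\begin{proof}
Finite disjoint unions of charts are charts. By quasi-compactness, it suffices to find a chart whose image contains the image of a given closed point of an atlas. Lemma \ref{transversal} gives a flat morphism $V\to\fX$, and a geometric point $v$ of $V$ over that point which is isolated in its orbit.

The strict henselisation $T$ of $V$ at $v$ is a marked base, with marking $v$. Choose multisections $Z_C$ as in Definition \ref{orbpoly}, and an affine \'etale neighbourhood $V_1$ of $v$ over which the polynomials $\Phi_{Z_C}$ are defined. Write $s,t$ for the projections $V_1\by_{\fX}V_1\to V_1$.

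\emph{Step 1: invariance.} Take a geometric point of $V_1\by_{\fX}V_1$ over $(v,v)$, lift it to an atlas, and let $S$ be the strict henselisation of the atlas at the lift. Then $s$ and $t$ induce local morphisms $S\to T$ which agree on the closed point, and whose composites to $\fX$ are homotopic. The homotopy identifies the two pullbacks of $T\by_{\fX}V$, compatibly with their maps to $V$, so it identifies the two pullbacks of $G$.

Thus $\{s^*Z_C\}$ and $\{t^*Z_C\}$ are two systems of multisections for one marked base. By Proposition \ref{indep}, $s^*\Phi_D=t^*\Phi_D$ on $S$ for sufficiently divisible $D$. The fibre over $(v,v)$ is quasi-compact, so we can fix $D$ such that $\Phi:=\Phi_D$ satisfies $s^*\Phi=t^*\Phi$ on an open substack
\[
Q\subset V_1\by_{\fX}V_1
\]
containing the image of that fibre. Let $\phi\colon V_1\to\bA^r$ be the map given by the coefficients of $\Phi$.

\emph{Step 2: finiteness.} Apply Lemma \ref{root} to the diagonal section $T\to T\by_{\fX}V$. It shows that $\Phi(\lambda,\sum_i\lambda_if_i)$ has nilpotent coefficients on $T$, and hence on $V_1$ after shrinking. Each $f_i$ is then integral over the coefficients of $\Phi$. The unramified map $V_1\to V\by\bA^r$ thus lands in a closed subscheme finite over $\bA^r$, and $\phi$ is quasi-finite.

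Let $N^{\sh}$ be the strict henselisation of $\bA^r$ at $\phi(v)$. By \cite[IV 18.5.11]{EGA}, $T$ is finite over $N^{\sh}$, and is open and closed in $V_1\by_{\bA^r}N^{\sh}$. So there is an affine \'etale neighbourhood $N$ of $\phi(v)$, and an open and closed subscheme
\[
V_2\subset V_1\by_{\bA^r}N,
\]
finite over $N$, with $V_2\by_NN^{\sh}=T$. We will show that $(V_2,N)$ becomes a chart after base change to a smaller \'etale neighbourhood. The formation of $R:=V_2\by_{\fX\by N}V_2$ commutes with such base change.

The map $T\to V\by N^{\sh}$ is finite and unramified. Its source is local, and the image of the closed point has separably closed residue field. By Nakayama's lemma, it is a closed immersion.

\emph{Step 3: surjectivity.} Set $Z:=\coprod_CZ_C$, with structure map $s\colon Z\to T$. Each $Z_C$ is strictly henselian and its closed point maps to $v$, so the map $Z\to V$ lifts to $t\colon Z\to T$. The resulting map $Z\to V_1\by_{\fX}V_1$ sends the closed points into $Q$, so factors through $Q$. The two maps $Z\to N^{\sh}$ induced by $s$ and $t$ therefore agree, since they agree over $\bA^r$ and on closed points. We obtain
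\[
Z\to R\by_NN^{\sh}\to T\by_{N^{\sh}}T.
\]

We claim that the composite is surjective. Let $y,y'$ be geometric points of $T$ with the same image in $N^{\sh}$, so that $\Phi(y)=\Phi(y')$. By Lemma \ref{root}, $z-\sum_i\lambda_if_i(y')$ divides $\Phi(y)$. So there is a point $\zeta$ of $Z$ over $y$ such that $t(\zeta)$ and $y'$ have the same image in $V$. They also have the same image in $N^{\sh}$, so $t(\zeta)=y'$ by Step 2.

After shrinking $N$, the scheme $Z$ therefore descends to a scheme $Z'$ which is finite and surjective over $V_2\by_NV_2$, with a lift $Z'\to R$. This lift gives an equivalence
\[
Z'\by_{(V_2\by_NV_2)}R\simeq Z'\by_{\fX}I\fX.
\]
The right-hand side is universally closed over $Z'$, and the left-hand side surjects onto $R$. Hence $R\to V_2\by_NV_2$ is surjective and universally closed.

\emph{Step 4: openness.} Let $R^\circ\subset R$ be the preimage of $Q$. As $N\to\bA^r$ is \'etale, $R^\circ$ is an open substack of $V_2\by_{\fX}V_2$. By Step 3, the image of $R\setminus R^\circ$ in $N$ is closed. It omits $\phi(v)$, because $v$ is the only geometric point of $V_2$ over $\phi(v)$. Shrinking $N$ once more gives $R=R^\circ$.
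\end{proof}

\subsection{Descent}

\begin{definition}
Say that a morphism $W'\to W$ of stacks is \emph{inert \'etale} if it is representable by \'etale algebraic spaces and $IW'\to W'\by_WIW$ is an equivalence.
\end{definition}

Such morphisms are stable under composition and base change, and include all \'etale morphisms of algebraic spaces. The fundamental group at a geometric point of $W$ acts trivially on the fibre of an inert \'etale morphism.

\begin{lemma}\label{descent}
Let $W$ be an Artin stack over an affine scheme $N$, and $V\to W$ a flat cover by an affine scheme. Assume that $V\to N$ is finite and surjective, and that $R:=V\by_WV\to V\by_NV$ is surjective and universally closed.
\begin{enumerate}
\item The map $W\to N$ is a universal homeomorphism, is bijective on equivalence classes of geometric points, and has surjective, universally closed diagonal.
\item Pullback gives an equivalence from \'etale algebraic spaces over $N$ to inert \'etale stacks over $W$.
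\item If $\Gamma(W)=\Gamma(N)$, then for any algebraic space $N'$ flat over $N$, the map $W\by_NN'\to N'$ is initial among maps to algebraic spaces.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The map is universally closed because $V\to N$ is. It is bijective on geometric points because $V\to N$ and $R\to V\by_NV$ are surjective and of finite type. Its diagonal pulls back to $R\to V\by_NV$ along a flat cover.

(2) Given an inert \'etale morphism $W'\to W$, set $F:=V\by_WW'$. The two pullbacks of $F$ to $R$ are related by an isomorphism $\alpha$. Two geometric points of $R$ with the same image in $V\by_NV$ differ by an element of $\pi_1W$, so $\alpha$ takes the same value at both.

The graph of $\alpha$ is thus an open substack of $R\by_{(V\by_NV)}(F\by_NF)$ which is a union of fibres of the projection to $F\by_NF$. This projection is closed and surjective, so the graph is the preimage of an open subspace of $F\by_NF$. Checking on geometric points, we see that this subspace is the graph of a descent datum on $F$ for $V\to N$, and that it is the only one inducing $\alpha$.

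Likewise, a morphism of \'etale spaces over $V$ respects these descent data if and only if it respects the isomorphisms $\alpha$. The assertion now follows from effective descent of \'etale sheaves along finite surjections (\cite[VIII 9.4]{SGA4}), together with descent along the cover $V\to W$.

(3) The ring $\Gamma(W)$ is the equaliser of two maps from $\Gamma(V)$ to the functions on an atlas of $R$, so its formation commutes with flat base change. All the hypotheses are thus preserved by flat affine base change, and by gluing we may assume that $N'=N$. The assertion is then clear for maps to affine schemes.

Take a map $W\to A$ to an algebraic space, and an \'etale cover $A'\to A$ by a disjoint union of affine schemes. By (2), $W\by_AA'=W\by_NN''$ for an \'etale cover $N''$ of $N$. By the affine case, the map therefore factors through $N$ \'etale locally on $N$. For any factorisation $N\to A$, (2) identifies $N\by_AA'$ with $N''$, and the affine case determines the map $N''\to A'$. Thus factorisations are unique, and the local ones glue.
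\end{proof}

\begin{theorem}\label{main}
Let $k$ be a Noetherian ring, and $\fX$ an Artin $n$-stack strongly of finite type over $k$. Assume that $I\fX\to\fX$ is universally closed. Then $\fX$ has a coarse moduli space $q\colon\fX\to M$, with the following properties.
\begin{enumerate}
\item $M$ is quasi-separated and of finite type over $k$, and $q_*\sO_{\fX}=\sO_M$.
\item $q$ is a universal homeomorphism, and $\fX\to\fX\by_M\fX$ is universally closed.
\item For every flat morphism $M'\to M$ of algebraic spaces, $\fX\by_MM'\to M'$ is a coarse moduli space.
\item $M$ is separated if and only if $\fX\to\fX\by\fX$ is universally closed. It is proper if and only if, in addition, $\fX$ is universally closed over $k$.
\end{enumerate}
Conversely, if there is any morphism $\fX\to M$ to an algebraic space for which $\fX\to\fX\by_M\fX$ is universally closed, then $I\fX\to\fX$ is universally closed.
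\end{theorem}
\begin{proof}
Take a chart $(V,N)$ as in Proposition \ref{charts}, and let $W\subset\fX\by N$ be the image of $V$ in the sense of sheaves. Then $V\by_WV=R$ is open in $V\by_{\fX}V$, so is flat over $V$. By Theorem \ref{flatquot}, $W$ is an Artin stack with flat cover $V$.

The map $W\to\fX$ is flat and surjective, and its diagonal is an open immersion because $R\to V\by_{\fX}V$ is. It is therefore representable and \'etale. It is inert because $W\to\fX\by N$ is a monomorphism.

Set $N_0:=\Spec\Gamma(W)$. Since $\Gamma(W)$ is a $\Gamma(N)$-subalgebra of $\Gamma(V)$, the scheme $N_0$ is of finite type over $k$, and $V\to N_0$ is finite and surjective. The map $R\to V\by_NV$ factors through the closed subscheme $V\by_{N_0}V$. Hence $W\to N_0$ satisfies all the hypotheses of Lemma \ref{descent}.

Let $W_\bullet$ be the \v Cech nerve of $W\to\fX$. Each vertex map $W_j\to W$ is inert \'etale, so is pulled back from an \'etale algebraic space $N_j$ over $N_0$. By Lemma \ref{descent}(3), $W_j\to N_j$ is initial among maps to algebraic spaces, so does not depend on the vertex. We obtain a simplicial algebraic space $N_\bullet$, and a Cartesian morphism $W_\bullet\to N_\bullet$.

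The conditions for $N_\bullet$ to be a groupoid say that certain maps of \'etale $N_0$-spaces are isomorphisms. They hold after pullback to $W$, so $N_\bullet$ is an \'etale groupoid. For $\kappa$ algebraically closed, the map $N_1(\kappa)\to N_0(\kappa)^2$ is
\[
\pi_0(W\by_{\fX}W)(\kappa)\to\pi_0W(\kappa)^2,
\]
which is injective because $W\to\fX$ is surjective on fundamental groups. Thus $N_\bullet$ is an \'etale equivalence relation. Let $M$ be the quotient. By descent, we have a morphism $q\colon\fX\to M$ with $\fX\by_MN_0=W$.

Lemma \ref{descent} now shows that $q$ is a coarse moduli space satisfying (2) and (3). Property (1) follows because $\Gamma(W)=\Gamma(N_0)$, and because $N_1$, being the image of $W_1$, is quasi-compact.

For (4), the diagonal of $\fX$ is the composite
\[
\fX\to\fX\by_M\fX\to\fX\by\fX.
\]
The first map is surjective and universally closed. The second is the pullback of the diagonal of $M$ along a universal homeomorphism. The composite is therefore universally closed if and only if the diagonal of $M$ is, that is, if and only if $M$ is separated. The statement on properness follows from (2).

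For the converse, $\fX\by_M\fX\to\fX\by\fX$ is a monomorphism, so $I\fX\to\fX$ is a base change of $\fX\to\fX\by_M\fX$.
\end{proof}

\subsection{Representable fundamental groups}

We now allow $k$ to be any ring.

\begin{proposition}\label{truncation}
Let $\fX$ be an Artin stack over $k$, with an atlas $s\colon T\to\fX$. Assume that $\pi_1(\fX,s)$ is a quasi-separated algebraic space of finite type over $T$. Then $\Omega^2_s$ is flat over $T$, the $1$-truncation $\tau_{\le1}\fX$ is an Artin stack, and $\fX\to\tau_{\le1}\fX$ is smooth.
\end{proposition}
\begin{proof}
Write $H:=\Omega^2_s$. The fibre of $\Omega_s\to\pi_1(\fX,s)$ over the identity section is $BH$. That section is a finitely presented morphism, so $BH$ is an Artin stack.

Since $T\to BH$ is an epimorphism, there is a flat cover $U\to BH$ by a finitely presented affine scheme which factors through $T$. Then
\[
U\by_TH\simeq U\by_{BH}T
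\]
is flat and surjective over $T$. The identity section of $H$ makes $U$ a retract of this stack. Lifting that section \'etale locally to an atlas $A$ of $U\by_TH$, we see that $\Gamma(U)\to\Gamma(A)$ is universally injective. A pure submodule of a flat module is flat, so $U\to T$ is flat, and it is surjective. Thus $U\by_TH\to H$ is a flat cover whose source is flat over $T$. It follows that $H$ is flat over $T$, and so $BH$ is smooth over $T$.

Now $T\by_{\tau_{\le1}\fX}\fX$ is the classifying stack of $BH$, which is a smooth Artin stack over $T$ by Theorem \ref{flatquot}. Hence $\fX\by_{\tau_{\le1}\fX}\fX$ is an Artin stack, smooth over $\fX$. Applying Theorem \ref{flatquot} again completes the proof.
\end{proof}

\begin{corollary}\label{toenq}
Let $k$ be any ring, and $\fX$ an Artin $n$-stack strongly of finite presentation over $k$. If $\pi_1(\fX,s)$ is a finite group scheme for every morphism $s$ from an affine scheme to $\fX$, then $\fX$ has a coarse moduli space.
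\end{corollary}
\begin{proof}
By Proposition \ref{truncation}, $\tau_{\le1}\fX$ is an algebraic stack of finite presentation with finite inertia. Such a stack has a coarse moduli space over any base, by \cite[Theorem 1.1]{Con} or \cite[Theorem 6.12]{Ryd}. The stacks $\fX$ and $\tau_{\le1}\fX$ have the same maps to algebraic spaces, and the same equivalence classes of geometric points.
\end{proof}

\section{Applications}\label{appsn}

\subsection{Coherent cohomology}

\begin{definition}
Say that a morphism of Artin stacks is \emph{proper} if it and all of its iterated diagonals are universally closed.
\end{definition}

Proper morphisms are stable under composition and base change. For algebraic spaces and algebraic stacks this is the usual notion, and the case $n=1$ of the following result is due to Faltings \cite{Fal} and Olsson \cite{Ols}.

\begin{corollary}\label{coh}
Let $\fX$ be a proper Artin $n$-stack over a Noetherian ring $k$, and $\sF$ a coherent sheaf on $\fX$. Then the groups $\rH^i(\fX,\sF)$ are finitely generated $k$-modules.
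\end{corollary}
\begin{proof}
We use induction on $n$, for all $k$ at once. The case $n=0$ is the finiteness theorem for proper algebraic spaces (\cite[IV.4.1]{Knu}). For $n>0$, Theorem \ref{main} gives $q\colon\fX\to M$ with $M$ proper. By the Leray spectral sequence, it suffices to show that the quasi-coherent sheaves $\mathbf{R}^iq_*\sF$ are coherent. In the notation of the proof of that theorem, we need $\rH^i(W,\sF)$ to be finite over $\Gamma(N_0)$.

Let $R_\bullet$ be the \v Cech nerve of $V\to W$. The map $R_1\to V\by_{N_0}V$ is a base change of the diagonal of $\fX$, so is proper and $(n-1)$-truncated. As $V$ is finite over $N_0$, each $R_j$ is thus a proper Artin $(n-1)$-stack over $N_0$. The inductive hypothesis now applies to every term of the descent spectral sequence
\[
\rH^i(R_j,\sF)\implies\rH^{i+j}(W,\sF).\qedhere
\]
\end{proof}

\subsection{Examples}

\begin{example}[Two-term complexes of group schemes]
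Let $\rho\colon H\to G$ be a homomorphism of flat separated commutative group schemes of finite type over a Noetherian ring, with $G$ proper. The classifying stack $\fX$ of the group stack $[G/H]$ is an Artin $2$-stack, with $\pi_1=\operatorname{coker}\rho$ and $\pi_2=\ker\rho$. Its inertia is universally closed, because $G$ surjects onto $[G/H]$. Theorem \ref{main} therefore applies to $\fX$, and to every stack which is representable, separated and of finite type over $\fX$. By Proposition \ref{truncation}, $\tau_{\le1}\fX$ is not an Artin stack unless $\ker\rho$ is flat.

The kernel is not flat for the map $\Z/p\to\mu_p$ over $\Z_p[\zeta_p]$ sending $1$ to $\zeta_p$. For another instance, let $G$ be an elliptic curve over a discrete valuation ring, and $H$ its dilatation at the origin of the closed fibre. Then $\pi_1$ is trivial at the generic point, and is an elliptic curve at the closed point.
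\end{example}

Algebraic spaces of simple complexes are constructed in \cite{Ina}, \cite{Lie} and \cite{TV} under vanishing conditions on negative $\Ext$ groups. Our last example removes these conditions in the setting of \cite{TV}.

\begin{example}[Moduli of simple complexes]
Take a smooth and proper dg category over a ring $k$, such as the category of perfect complexes on a smooth proper scheme. By \cite[Theorem 3.6]{TV}, its underived moduli stack of objects $\fM$ is a union of open substacks which are Artin $n$-stacks locally of finite presentation, for varying $n$. The complexes $\mathbf{R}\mathrm{Hom}(E,F)$ are perfect, so quasi-compact open substacks of $\fM$ are Artin stacks in our sense.

Let $\fM^{s}\subset\fM$ consist of families $E$ for which $\kappa\to\Ext^0(E_\kappa,E_\kappa)$ is surjective at every geometric point. If $K$ is the cone of $\sO\to\mathbf{R}\End(E)$, the condition says that $\rH^0(K\otimes^{\mathbf L}\kappa)=0$. It is therefore open, and implies that $K$ is locally represented by a finite free complex with no term in degree $0$. So $\bG_m\to\pi_1(\fM^s,E)$ is an epimorphism of sheaves.

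Tensoring with line bundles gives an action of $B\bG_m$ on $\fM^s$. By Theorem \ref{flatquot}, the quotient is again a union of open Artin substacks. It has the same sheaf $\pi_0$ as $\fM^s$, and has trivial $\pi_1$. Proposition \ref{truncation} now shows that the sheaf $\pi_0\fM^s$ is an algebraic space, locally of finite presentation over $k$.
\end{example}

\end{document}
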